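\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\frechet}{Fr\'echet}

\title{Optimal Oblivious Dimension Reduction for Clustering Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
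A random projection to $O(\eps^{-2}\log(k/\eps))$ dimensions preserves the cost of every $k$-median and $k$-means clustering of a point set, however many points there are. No such theorem has been available for time series under the continuous \frechet{} distance. There, random projections were known to preserve the optimal cost only up to a constant factor, in a dimension that grows with the number of curves.

We prove the theorem for curves. Suppose that input curves have at most $m$ vertices and center curves have at most $\ell$ vertices. A Gaussian projection to $O(\eps^{-2}\log(k\ell m/\eps))$ dimensions preserves the cost of all partitions into $k$ clusters up to a factor $1\pm\eps$. For the means objective the required dimension is exactly $\Theta(\eps^{-2}\log(k\ell m))$. The result follows from a robust Kirszbraun theorem for polygonal curves, which transfers every center curve between the two spaces, in either direction, without adding vertices. The same upper bound holds for the weak and discrete \frechet{} distances, the Hausdorff distance and dynamic time warping.

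\medskip\noindent
\textbf{Keywords:} dimension reduction, time series, \frechet{} distance, clustering, Kirszbraun's theorem
\end{abstract}

\tableofcontents

\section{Introduction}

In many time series, every measurement is a long vector, such as the readings of all stations in a sensor network. Different series are rarely sampled at the same times or speeds. A standard way to compare them is to interpolate linearly and to take the \frechet{} distance between the resulting polygonal curves. Clustering in this model was introduced in \cite{DKS16}. The approximation schemes of \cite{BDR23,CH23} take time exponential in the dimension, and even storing one curve can be expensive. One would therefore like to project the curves first and cluster them afterwards.

For points, this is well understood. The Johnson--Lindenstrauss (JL) lemma \cite{JL84} preserves all distances among $n$ points in $O(\eps^{-2}\log n)$ dimensions, but clustering needs much less. After a sequence of results \cite{BZD10,CEMMP15,BBCGS19}, Makarychev, Makarychev and Razenshteyn \cite{MMR19} showed that $O(\eps^{-2}\log(k/\eps))$ dimensions preserve the cost of every $k$-clustering. Their projection is \emph{oblivious}: it can be drawn before seeing the data, and without knowing $n$.

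For $n$ curves with $m$ vertices each, much less is known. A JL map to $O(\eps^{-2}\log(nm))$ dimensions preserves the \frechet{} distances between the input curves \cite{MeMR19,PR23,ELM26}. This handles centers that are input curves. For arbitrary centers it gives only a constant-factor estimate of the optimal cost \cite{PR23}.

Munteanu, Russo, Saulpic and Schwiegelshohn \cite{MRSS26} recently made the first step towards arbitrary centers. Their terminal embedding has dimension $O(\ell\eps^{-4}\log(nm))$ and preserves the distances from the input to every curve with $\ell$ vertices. It sends centers to the low-dimensional space, which is what their coreset construction needs. To cluster in the low-dimensional space, one must also bring centers back, because the projection might create cheap solutions that have no counterpart in the original space. This leaves the following question.
\begin{center}
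\emph{Does an oblivious projection, to a dimension independent of the number of curves,\\ preserve the cost of clustering under the \frechet{} distance up to a factor $1\pm\eps$?}
\end{center}

\subsection{Goals and Problem Setting}

A polygonal curve of \emph{complexity} $m$ is a map $\sigma\colon[1,m]\to\R^d$ that is affine between consecutive integers. Its vertices are $\sigma(1),\dots,\sigma(m)$. A point is a curve of complexity one. For a linear map $G$, the curve $G\sigma$ is obtained by applying $G$ to the vertices.

\begin{definition}[Matchings and distances]
A \emph{matching} between curves $\sigma$ and $\tau$ of complexities $m$ and $\ell$ is a set $R\subseteq[1,m]\times[1,\ell]$ that projects onto each of the two intervals. Its \emph{width} is
\[
 d_R(\sigma,\tau)=\sup_{(w,u)\in R}\|\sigma(w)-\tau(u)\|.
\]
The \emph{\frechet{} distance} is the infimum of $d_R$ over continuous paths $R$ from $(1,1)$ to $(m,\ell)$ that are non-decreasing in both coordinates. Dropping monotonicity gives the \emph{weak \frechet{} distance}. Allowing all matchings gives the \emph{Hausdorff distance}.
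\end{definition}

Let $D$ be one of these distances, and let $z\ge1$ be a constant. Let $P=\{\sigma_1,\dots,\sigma_n\}$ consist of curves in $\R^d$ of complexity at most $m$. The $(k,\ell,z)$-clustering cost of a partition $\cS=(S_1,\dots,S_k)$ of $P$, whose parts may be empty, is
\[
 \cost(\cS)=\sum_{j=1}^k\ \inf_{\tau_j}\ \sum_{\sigma\in S_j}D(\sigma,\tau_j)^z .
\]
Here $\tau_j$ ranges over all curves in $\R^d$ of complexity at most $\ell$. The cases $z=1$ and $z=2$ are $(k,\ell)$-median and $(k,\ell)$-means. Write $\OPT$ for the least cost of a partition.

For $G\colon\R^d\to\R^t$, let $\cost(G\cS)$ be the cost of the same partition of the projected curves, with centers chosen freely in $\R^t$. Our goal is to make $\cost(G\cS)$ close to $\cost(\cS)$ for all $\cS$ at once, with $t$ as small as possible.

\subsection{Our Results}

A \emph{Gaussian projection} is a $t\times d$ matrix with independent $N(0,1/t)$ entries. Throughout, hidden constants depend only on $z$. Our main result answers the question above.

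\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $\eps,\delta\in(0,1/2)$, and let $D$ be the \frechet{}, weak \frechet{} or Hausdorff distance. There is a
\[
 t_0=O\Bigl(\eps^{-2}\log\frac{k\ell m}{\eps\delta}\Bigr)
\]
such that the following holds for every input $P$ and every $t\ge t_0$. With probability at least $1-\delta$, a Gaussian projection $G\colon\R^d\to\R^t$ satisfies
\[
 \cost(G\cS)=(1\pm\eps)\cost(\cS)\qquad\text{for all partitions $\cS$ of $P$ into $k$ parts.}
\]
For $z\ge2$, one can take $t_0=O(\eps^{-2}\log(k\ell m/\delta))$.
\end{restatable}

The case $\ell=m=1$ contains the theorem of \cite{MMR19}. Since every partition is preserved, the result also applies when the partition must obey capacity, fairness or other constraints. For the \frechet{} distance, a solution found in $\R^t$ can be lifted to $\R^d$ by convex programming (Proposition~\ref{prop:lift}). Corollary~\ref{cor:dtw} extends the first bound of the theorem to dynamic time warping and other distances defined on vertices.

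Theorem~\ref{thm:main} comes from a stronger statement about a single center. For a compact set $Y\subset\R^d$, let
\[
 h(\sigma,Y)=\max_w\min_{y\in Y}\|\sigma(w)-y\|.
\]
We count a point as a degenerate segment.

\begin{restatable}[Robust Kirszbraun theorem for curves]{theorem}{thmtransfer}\label{thm:transfer}
Let $Y_0\subset\R^d$ be a union of $K\ge1$ segments, and put $\Lambda=\sum_i h(\sigma_i,Y_0)^z$. Let $\eps,\theta,\delta\in(0,1/2)$, and let $G$ be a Gaussian projection to $t\ge C\eps^{-2}\log\frac{K\ell m}{\theta\delta}$ dimensions, where $C$ depends only on $z$. With probability at least $1-\delta$, the following holds for both $(T,T')=(\Id,G)$ and $(T,T')=(G,\Id)$.

For every curve $\tau$ of complexity at most $\ell$ in the target space of $T$, and all matchings $R_1,\dots,R_n$, there are a curve $\tau'$ of the same complexity in the target space of $T'$ and numbers $\gamma_i\ge0$ such that
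\[
 d_{R_i}(T'\sigma_i,\tau')\le(1+\eps)\,d_{R_i}(T\sigma_i,\tau)+\gamma_i\quad\text{for all }i,
 \qquad\text{and}\qquad \sum_i\gamma_i^z\le\theta^z\Lambda .
\]
\end{restatable}

For Theorem~\ref{thm:main}, we take $Y_0$ to be the union of the optimal centers, so that $\Lambda\le\OPT$. Taking $Y_0$ to be the union of the input curves instead gives $\Lambda=0$. Thus $O(\eps^{-2}\log(n\ell m))$ dimensions also preserve the $(k,\ell)$-center objective, in which sums are replaced by maxima. For $n=1$, this preserves the error of the best simplification of a curve to $\ell$ vertices.

None of the three parameters in Theorem~\ref{thm:main} can be removed, even if only the optimal value is to be preserved.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Let $m\ge3$, let $\eps$ be below an absolute constant, and let $d$ be sufficiently large in terms of $k,\ell,m,\eps$. Let $G\colon\R^d\to\R^t$ be a random linear map. Suppose that for every input of complexity at most $m$, and all $k'\le k$ and $\ell'\le\ell$, the map preserves the optimal $(k',\ell',z)$-clustering cost under the \frechet{} distance up to $1\pm\eps$ with probability at least $0.9$. Then
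\begin{enumerate}
\item[(a)] $t=\Omega(\eps^{-2}\log(km))$;
\item[(b)] if $G$ is Gaussian and $z=2$, then $t=\Omega(\eps^{-2}\log(k\ell m))$.
\end{enumerate}
\end{restatable}

For $(k,\ell)$-means, the dimension needed by Gaussian projections is therefore $\Theta(\eps^{-2}\log(k\ell m))$. When $\ell\le m$ and $z\ge2$, no oblivious linear map does better. For $1\le z<2$ and $\ell\le m$, an additive term $\eps^{-2}\log(1/\eps)$ separates our bounds.

Table~\ref{tab:results} compares the results with previous work, and Appendix~\ref{app:related} gives more context. Theorem~\ref{thm:transfer} bounds distances only from above, so it does not replace terminal embeddings in coreset constructions.

\begin{table}[t]
\centering\small
\caption{Dimension reduction for $n$ curves of complexity $m$ and $k$ centers of complexity $\ell$ under the \frechet{} distance, with constant success probability.}
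\label{tab:results}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
\textsc{Reference}&\textsc{What is preserved}&\textsc{Target dimension}\\\hline\hline
\cite{MMR19}&cost of all partitions, for points only&$O(\eps^{-2}\log(k/\eps))$\\\hline
\cite{MeMR19}&input distances, with additive error&$O(\eps^{-2}\log(nm))$\\\hline
\cite{PR23}&input distances; $\OPT$ up to a constant factor&$O(\eps^{-2}\log(nm))$\\\hline
\cite{MRSS26}&distances to centers in the original space&$O(\ell\eps^{-4}\log(nm))$\\\hline\hline
Theorem~\ref{thm:main}&cost of all partitions, $z\ge1$&$O(\eps^{-2}\log(k\ell m/\eps))$\\
Theorems~\ref{thm:main}, \ref{thm:lower}&cost of all partitions, $z=2$, Gaussian maps&$\Theta(\eps^{-2}\log(k\ell m))$
\end{tabular}
\end{table}

\subsection{Our Techniques}

\paragraph{Review of the Argument for Points.}
Suppose a map does not expand distances within a point set. Kirszbraun's theorem \cite{Kir34} then extends it to any further point, and in particular to a cluster center. In a dimension independent of $n$, some pairs are badly distorted. The analysis in \cite{MMR19} therefore uses a version of Kirszbraun's theorem that tolerates a small fraction of such pairs and bounds the total cost of a cluster.

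Curves raise two difficulties. First, the vertices of a center cannot be transferred one by one. The input is also matched to the interiors of its segments, and this couples all vertices in a chain. Second, each input curve pays its \emph{largest} distance along the matching. A bound on the total cost at each center vertex does not control the sum of these maxima.

\paragraph{Transferring a Center Curve.}
For fixed matchings, finding a center with prescribed distances to all input curves is a convex problem. Its dual asks us to compare the residuals of a weighted least-squares fit by polygonal curves in the two spaces. The difference between the residuals is a sum of errors in inner products, weighted by the entries of an orthogonal projection matrix $\Pi$ of rank at most $\ell$.

These errors depend on choices made after seeing $G$, so we cannot count on cancellation. For a general projection of rank $\ell$, taking absolute values of the entries can increase the norm to $\sqrt\ell$. This would cost a factor $\ell$ in the dimension. We show that, for polygonal curves, the norm stays below $4$, regardless of the weights and sample positions (Lemma~\ref{lem:proj}). The reason is that a single vertex separates the part of a curve before it from the part after it.

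\paragraph{Removing the Dependence on $n$.}
We fix a small reference set of segments before drawing $G$, and we describe both the input and the center relative to it. The relevant inner products then involve at most two input curves. For all but a small weighted fraction of pairs, these inner products are accurate. We bound the contribution of the remaining pairs using the Frobenius norm of $\Pi$. This loses $\sqrt\ell$, but the loss multiplies a quantity that decays exponentially in $\eps^2t$. It therefore costs only $\eps^{-2}\log\ell$ dimensions.

The argument so far controls squared distances, which is enough for $z\ge2$. For $z<2$, it is too weak for curves that lie much closer to the center than to the reference set. Following an idea of Sohler and Woodruff \cite{SW18}, we enlarge the reference set until no further curve improves it noticeably. The troublesome curves then have negligible total weight.

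\section{Preliminaries}\label{sec:prelim}

We write $a=(1\pm\eps)b$ for $(1-\eps)b\le a\le(1+\eps)b$. The Euclidean norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\|\cdot\|_z$ is the $\ell_z$ norm of a vector indexed by the input curves. The dual exponent of $z$ is $z^*\in(1,\infty]$.

The upper bounds use only one property of $G$. For $\nu\ge1$, $\eps\in(0,1)$ and $t\ge C\nu/\eps^2$, every unit vector $x$ satisfies
\begin{equation}\label{eq:moment}
 \E\,\bigl|\|Gx\|^2-1\bigr|^\nu\le\Bigl(\frac{\eps}{12e}\Bigr)^\nu .
\end{equation}
This follows from the standard moment bound $\bigl\|\,\|Gx\|^2-1\bigr\|_{L_\nu}=O(\sqrt{\nu/t}+\nu/t)$ for Gaussian matrices; see \cite{Ver18}. Inequality~\eqref{eq:moment} is the JL moment property of \cite{KN14}, and any other distribution with this property can be used instead.

Put
\[
 \Delta(x,y)=\langle Gx,Gy\rangle-\langle x,y\rangle .
\]
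For a finite set $A\subset\R^d$, let $\xi(A)$ be the least number such that $|\Delta(x,y)|\le\xi(A)\|x\|\|y\|$ whenever $x$ and $y$ lie in the span of the same twelve or fewer points of $A$.

Fix $\eps\in(0,1/2]$ and a \emph{reference set} $Y$, which is a nonempty finite union of segments. Let $A_0$ contain the endpoints of these segments, and let $A_i$ contain the vertices of $\sigma_i$. Define
\begin{align*}
 a_i&=h(\sigma_i,Y), & \xi_0&=\xi(A_0), & \xi_i&=\xi(A_0\cup A_i),\\
 b_i&=(1+\xi_i/\eps)\,a_i, & \xi_{ii'}&=\xi(A_0\cup A_i\cup A_{i'}), & \zeta_{ii'}&=\max(0,\xi_{ii'}-\eps).
\end{align*}
The total effect of distorted pairs is measured by
\[
 \beta=\sqrt\ell\,\Bigl(\sum_{i,i'}a_i^za_{i'}^z\,\zeta_{ii'}^{2z}\Bigr)^{1/(2z)} .
\]
The following lemma contains all the probabilistic analysis needed for the upper bounds. Its proof is in Appendix~\ref{app:omitted}.

\begin{restatable}{lemma}{lemevent}\label{lem:event}
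Let $Y$ be a fixed union of $K'$ segments, let $\Lambda\ge\sum_ia_i^z$, and let $\vartheta\in(0,1]$ and $\delta\in(0,1/2)$. If $t\ge C\eps^{-2}\log\frac{K'\ell m}{\vartheta\delta}$, then with probability at least $1-\delta$,
\[
 \xi_0\le\eps,\qquad
 \sum_{i:\,\xi_i>\eps}b_i^z\le(2\vartheta)^z\Lambda,\qquad
 \beta\le\eps\vartheta\Lambda^{1/z}.
\]
\end{restatable}

\section{Dimension Reduction for Clustering Polygonal Curves}

We recall the main theorem. Its proof uses three deterministic lemmas and Theorem~\ref{thm:transfer}.

\thmmain*

In the lemmas, we write $\ell$ for the complexity of the center. A smaller complexity only improves the estimates.

We begin with least-squares fitting. A curve with vertices $q_1,\dots,q_\ell$ is
\[
 \tau(u)=\sum_{j=1}^\ell\varphi_j(u)q_j,\qquad \varphi_j(u)=\max(0,1-|u-j|).
\]
Let $I$ be a finite set, with a position $u_e\in[1,\ell]$ and a weight $\omega_e\ge0$ for each $e\in I$. Let $\Pi$ be the orthogonal projection of $\R^I$ onto the span of the vectors
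\[
 B_j=\bigl(\sqrt{\omega_e}\,\varphi_j(u_e)\bigr)_{e\in I},\qquad j=1,\dots,\ell .
\]
For any vectors $x_e$ in a Euclidean space, solving the least-squares problem in each coordinate gives
\begin{equation}\label{eq:ls}
 \min_\tau\sum_e\omega_e\|\tau(u_e)-x_e\|^2
 =\sum_e\omega_e\|x_e\|^2-\sum_{e,e'}\Pi_{ee'}\sqrt{\omega_e\omega_{e'}}\,\langle x_e,x_{e'}\rangle .
\end{equation}

\begin{lemma}\label{lem:proj}
For all positions and weights, and all $x\in\R^I$,
\[
 \sum_{e,e'}|\Pi_{ee'}|\,|x_e|\,|x_{e'}|\le4\|x\|^2 .
\]
\end{lemma}

\begin{proof}
Let $I_j=\{e:\lfloor u_e\rfloor=j\}$. Let $M_{jj'}$ be the Frobenius norm of the $I_j\times I_{j'}$ block of $\Pi$, and let $y_j$ be the norm of the restriction of $x$ to $I_j$. By Cauchy--Schwarz, the left-hand side is at most $\sum_{j,j'}M_{jj'}y_jy_{j'}$. Also, $\|y\|=\|x\|$.

Only $B_j$ and $B_{j+1}$ can be nonzero on $I_j$. Each diagonal block therefore has rank at most two and spectral norm at most one. Hence $M_{jj}\le\sqrt2$.

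Now fix $j<\ell$. The vectors $B_1,\dots,B_j$ are supported on $I_1\cup\dots\cup I_j$, and $B_{j+2},\dots,B_\ell$ are supported on its complement. Let $\Pi'$ and $\Pi''$ project onto their respective spans. Only $B_{j+1}$ remains, so
\[
 \Pi=\Pi'+\Pi''+vv^{\mathsf T}
\]
for a vector $v$ with $\|v\|\le1$. Writing $f_c$ for the norm of $v$ on $I_c$, we obtain
\begin{equation}\label{eq:corner}
 M_{cc'}=f_cf_{c'}\qquad\text{for }c\le j<c'.
\end{equation}

For $j<j'$, let $\Gamma_{j,j'}\ge0$ be defined by
\[
 \Gamma_{j,j'}^2=\sum_{c\le j,\ c'\ge j'}M_{cc'}^2,
\]
with empty sums equal to zero. Since $\sum_cf_c^2\le1$, equation~\eqref{eq:corner} gives $\Gamma_{j,j+1}\le1/2$. Put
\[
 \lambda_{jj'}=\frac{\Gamma_{j,j'}^2-\Gamma_{j,j'+1}^2}{\Gamma_{j,j'}},\qquad
 \mu_{jj'}=\frac{\Gamma_{j,j'}^2-\Gamma_{j-1,j'}^2}{\Gamma_{j,j'}},
\]
where both are zero if $\Gamma_{j,j'}=0$. Substituting \eqref{eq:corner} shows that $\lambda_{jj'}\mu_{jj'}=M_{jj'}^2$. Moreover,
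\[
 \sum_{j':\,j'>j}\lambda_{jj'}\le2\sum_{j':\,j'>j}(\Gamma_{j,j'}-\Gamma_{j,j'+1})=2\Gamma_{j,j+1}\le1 .
\]
In the same way, $\sum_{j:\,j<j'}\mu_{jj'}\le2\Gamma_{j'-1,j'}\le1$. It follows that
\[
 2\sum_{j<j'}M_{jj'}y_jy_{j'}\le\sum_{j<j'}\bigl(\lambda_{jj'}y_j^2+\mu_{jj'}y_{j'}^2\bigr)\le2\|y\|^2 .
\]
Adding the diagonal gives the bound $(2+\sqrt2)\|x\|^2$.
\end{proof}

For the next two lemmas, fix a reference set $Y$ and a linear map $G$ with $\xi_0\le\eps$. Let $(T,T')$ be $(\Id,G)$ or $(G,\Id)$. Fix a curve $\tau$ in the target space of $T$ and matchings $R_1,\dots,R_n$, and put
\[
 r_i=d_{R_i}(T\sigma_i,\tau),\qquad s_i=r_i+b_i .
\]
A \emph{constraint} $e$ consists of an index $i(e)$ and a pair $(w_e,u_e)\in R_{i(e)}$. Write $p_e=\sigma_{i(e)}(w_e)$.

Given a finite set $I$ of constraints with weights $\omega_e\ge0$, let $W_i$ be the total weight of the constraints with $i(e)=i$. For $S\in\{\Id,G\}$, define
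\[
 \res_S(\omega)=\min_{\tau'}\sum_{e\in I}\omega_e\|\tau'(u_e)-Sp_e\|^2 ,
\]
where $\tau'$ ranges over curves of complexity $\ell$ in the target space of $S$.

\begin{lemma}\label{lem:residual}
For all finite sets of constraints and all nonnegative weights,
\[
 \res_{T'}(\omega)\le\sum_iW_i\bigl(r_i^2+80\eps s_i^2\bigr)+\beta\,\bigl\|(W_is_i)_i\bigr\|_{z^*}.
\]
\end{lemma}

\begin{proof}
The curve $\tau$ shows that $\res_T(\omega)\le\sum_iW_ir_i^2$. It remains to compare the two residuals.

\paragraph{Moving to the Reference Set.}
For each point $p$ on $\sigma_i$, choose a nearest point $\bar p\in Y$. Then $\|p-\bar p\|\le a_i$. The vector $p-\bar p$ lies in the span of four points of $A_0\cup A_i$, so
\[
 \|T(p-\bar p)\|\le\sqrt{1+\xi_i}\,a_i\le b_i .
\]
For each vertex $q_j$ of $\tau$, choose $\bar q_j\in Y$ minimizing $\|T\bar q_j-q_j\|$. Every $R_i$ matches $q_j$ to some point of $T\sigma_i$. Hence $\|T\bar q_j-q_j\|\le r_i+b_i=s_i$ for every $i$. Let $\bar\tau$ be the curve in $\R^d$ with vertices $\bar q_j$. By convexity,
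\[
 \|T\bar\tau(u)-\tau(u)\|\le s_i\qquad\text{for all $u$ and $i$.}
\]

For a constraint $e$ with $i=i(e)$, write
\[
 x_e=p_e-\bar\tau(u_e)=y_e+v_e,\qquad y_e=p_e-\bar p_e,\qquad v_e=\bar p_e-\bar\tau(u_e).
\]
We have $\|y_e\|\le a_i$, and the triangle inequality gives $\|Tv_e\|\le b_i+r_i+s_i=2s_i$. The vector $v_e$ lies in the span of six points of $A_0$. Since $\xi_0\le\eps\le1/2$, it follows that $\|v_e\|\le3s_i$.

\paragraph{Errors in Inner Products.}
Consider constraints $e,e'$ with indices $i,i'$. Using $a_i\le s_i$ and $\xi_ia_i\le\eps s_i$, we obtain
\begin{align*}
 |\Delta(v_e,v_{e'})|&\le9\eps s_is_{i'},\\
 |\Delta(y_e,v_{e'})|&\le3\xi_ia_is_{i'}\le3\eps s_is_{i'},\\
 |\Delta(y_e,y_{e'})|&\le\xi_{ii'}a_ia_{i'}\le\eps s_is_{i'}+\zeta_{ii'}a_ia_{i'}.
\end{align*}
The second estimate also holds with $e$ and $e'$ exchanged. For $e=e'$, we have the better bound $|\Delta(y_e,y_e)|\le\xi_ia_i^2\le\eps s_i^2$. Thus
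\begin{equation}\label{eq:errors}
 |\Delta(x_e,x_{e'})|\le16\eps s_is_{i'}+\zeta_{ii'}a_ia_{i'},
 \qquad |\Delta(x_e,x_e)|\le16\eps s_i^2 .
\end{equation}

\paragraph{Comparing the Residuals.}
Subtracting $S\bar\tau$ from the fitted curve shows that $\res_S(\omega)$ is unchanged when each $p_e$ is replaced by $x_e$. The matrix $\Pi$ in \eqref{eq:ls} is the same in both spaces. Therefore
\[
 |\res_G(\omega)-\res_{\Id}(\omega)|
 \le\sum_e\omega_e|\Delta(x_e,x_e)|
 +\sum_{e,e'}|\Pi_{ee'}|\sqrt{\omega_e\omega_{e'}}\,|\Delta(x_e,x_{e'})| .
\]
Insert \eqref{eq:errors}. Lemma~\ref{lem:proj}, applied to the vector $(\sqrt{\omega_e}\,s_{i(e)})_e$, bounds all terms containing $\eps$ by $16(1+4)\eps\sum_iW_is_i^2$.

For the remaining terms, use Cauchy--Schwarz and $\|\Pi\|_F^2\le\ell$. Their sum is at most
\begin{align*}
 \sqrt\ell\,\Bigl(\sum_{i,i'}W_iW_{i'}\zeta_{ii'}^2a_i^2a_{i'}^2\Bigr)^{1/2}
 &\le\sqrt\ell\,\Bigl(\sum_{i,i'}(W_is_i)(W_{i'}s_{i'})\,\zeta_{ii'}^2a_ia_{i'}\Bigr)^{1/2}\\
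 &\le\beta\,\bigl\|(W_is_i)_i\bigr\|_{z^*}.
\end{align*}
The last step is H\"older's inequality over the pairs $(i,i')$.
\end{proof}

Duality now gives one curve that satisfies all constraints together.

\begin{lemma}\label{lem:squares}
There are a curve $\tau'$ of complexity $\ell$ in the target space of $T'$ and a vector $\eta\ge0$ with $\|\eta\|_z\le\beta$ such that the widths $r_i'=d_{R_i}(T'\sigma_i,\tau')$ satisfy
\begin{equation}\label{eq:squares}
 (r_i')^2\le r_i^2+80\eps s_i^2+s_i\eta_i\qquad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Consider a finite set $I$ of constraints in which every position $1,\dots,\ell$ occurs as some $u_e$. Define two subsets of $\R^I$:
\begin{align*}
 U&=\bigl\{c:\text{some curve }\tau'\text{ has }\|\tau'(u_e)-T'p_e\|^2\le c_e\text{ for all }e\in I\bigr\},\\
 V&=\bigl\{\bigl(r_{i(e)}^2+80\eps s_{i(e)}^2+s_{i(e)}\eta_{i(e)}\bigr)_{e\in I}:\eta\ge0,\ \|\eta\|_z\le\beta\bigr\}.
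\end{align*}
The set $V$ is compact and convex. The set $U$ is convex and upward closed. It is also closed, because a bound on $c$ bounds every vertex of $\tau'$.

Suppose that $U$ and $V$ are disjoint. Then some $\omega\in\R^I$ satisfies $\inf_U\langle\omega,c\rangle>\max_V\langle\omega,c\rangle$. Since $U$ is upward closed, $\omega\ge0$. The infimum equals $\res_{T'}(\omega)$, and the maximum equals the right-hand side of Lemma~\ref{lem:residual}. This is a contradiction.

Hence, for each such $I$, the pairs $(\tau',\eta)$ that satisfy its constraints form a nonempty compact set. These sets have the finite intersection property. Any pair in their common intersection satisfies \eqref{eq:squares}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We prove the theorem for $\eps\le1/4000$ with the factor $1+4000\eps$. Rescaling $\eps$ then gives the statement. Put $\vartheta=\theta/16$.

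\paragraph{Reference Set.}
Start with $Y=Y_0$. As long as adding some curve of complexity at most $\ell$ to $Y$ reduces $\sum_ih(\sigma_i,Y)^z$ by more than $\vartheta^z\Lambda$, add that curve. There are at most $\vartheta^{-z}$ rounds. The final set $Y$ has $K'\le K+\ell\vartheta^{-z}$ segments and is independent of $G$.

Let $\pi$ be any curve in $\R^d$ of complexity at most $\ell$. If $h(\sigma_i,\pi)<a_i/2$, adding $\pi$ to $Y$ would reduce the $i$th summand by at least $a_i^z/2$. Therefore
\begin{equation}\label{eq:stable}
 \sum_{i:\,h(\sigma_i,\pi)<a_i/2}a_i^z\le2\vartheta^z\Lambda .
\end{equation}

\paragraph{Target Dimension.}
Since $\log K'=O(\log(K\ell/\theta))$, the assumed dimension suffices for Lemma~\ref{lem:event}. Condition on its conclusion. The rest of the proof is deterministic and applies to every $\tau$, all matchings, and both directions.

\paragraph{Error Guarantee.}
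Take $\tau'$ and $\eta$ from Lemma~\ref{lem:squares}, so that $\|\eta\|_z\le\vartheta\Lambda^{1/z}$. Indices with $r_i'\le r_i$ need no additive error.

Suppose $r_i'>r_i$ and $b_i\le4r_i'$. Then $s_i\le5r_i'$. Dividing \eqref{eq:squares} by $r_i'$ gives $r_i'\le r_i+2000\eps r_i'+5\eta_i$, and hence
\[
 r_i'\le(1+4000\eps)r_i+10\eta_i .
\]

Let $X$ be the set of remaining indices. For $i\in X$, we have $r_i<r_i'<b_i/4$. If also $\xi_i\le\eps$, then $b_i\le2a_i$, so both widths are below $a_i/2$. One of the curves $\tau,\tau'$ lies in $\R^d$; call it $\pi$. Its width bounds $h(\sigma_i,\pi)$, so $i$ occurs in the sum \eqref{eq:stable}. The indices with $\xi_i>\eps$ are covered by Lemma~\ref{lem:event}. Thus
\[
 \sum_{i\in X}b_i^z\le2^z\cdot2\vartheta^z\Lambda+(2\vartheta)^z\Lambda=3(2\vartheta)^z\Lambda .
\]
Set $\gamma_i=10\eta_i+b_i\mathbf 1_{\{i\in X\}}$. These errors satisfy the required inequalities, and
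\[
 \|\gamma\|_z\le(10+6)\vartheta\Lambda^{1/z}=\theta\Lambda^{1/z}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An optimal solution exists, because $D$ is continuous in the vertices and every center that serves a curve at bounded cost lies in a bounded set. Let $Y_0$ be the union of its centers. It consists of at most $k\ell$ segments, and $\Lambda\le\OPT$.

For a partition $\cS$, write $A=\cost(\cS)^{1/z}$ and $B=\cost(G\cS)^{1/z}$. Note that $\Lambda^{1/z}\le A$.

\paragraph{General $z$.}
Apply Theorem~\ref{thm:transfer} with $\theta=\eps/k$. In either space, choose a center for each part of $\cS$, and a matching that is admissible for $D$ between each curve and its center. Transfer each center, using arbitrary matchings for the curves outside its part. Let $r$ and $r'$ be the vectors of widths between the curves and their own centers before and after the transfer. The triangle inequality gives
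\begin{equation}\label{eq:solution}
 \|r'\|_z\le(1+\eps)\|r\|_z+k\theta\Lambda^{1/z}\le(1+\eps)\|r\|_z+\eps\,\OPT^{1/z}.
\end{equation}
Taking infima over centers and matchings in the two directions yields
\[
 B\le(1+2\eps)A,\qquad (1-\eps)A\le(1+\eps)B .
\]
Raise these inequalities to the power $z$ and rescale $\eps$.

\paragraph{The Case $z\ge2$.}
Here we keep $Y=Y_0$ and apply Lemma~\ref{lem:event} with $\vartheta=1/k$. This requires only $O(\eps^{-2}\log(k\ell m/\delta))$ dimensions, and gives $\|b\|_z\le4\Lambda^{1/z}$.

Transfer each center using Lemma~\ref{lem:squares}, and retain the coordinates that belong to its part. The combined vectors satisfy \eqref{eq:squares}, with
\[
 \|\eta\|_z\le k\beta\le\eps A,\qquad \|s\|_z\le\|r\|_z+4A .
\]
The triangle inequality in $\ell_{z/2}$ and Cauchy--Schwarz give
\[
 \|r'\|_z^2\le\|r\|_z^2+80\eps\|s\|_z^2+\|s\|_z\|\eta\|_z
 \le\|r\|_z^2+81\eps(\|r\|_z+4A)^2 .
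\]
Consequently, $B^2\le(1+2025\eps)A^2$ and $A^2\le B^2+81\eps(B+4A)^2$. For sufficiently small $\eps$, these imply $B=(1\pm O(\eps))A$. Rescaling $\eps$ completes the proof.
\end{proof}

\paragraph{Running Time.}
Projecting the input takes $O(nmdt)$ time. The reference set is used only in the analysis, and it is not needed to recover centers either.

\begin{proposition}\label{prop:lift}
Let $D$ be the \frechet{} distance, and let $t\ge C\eps^{-2}\log\frac{k\ell m}{\eps\delta}$. With probability at least $1-\delta$, every $\rho$-approximate solution for $GP$ can be converted into a $(1+\eps)\rho$-approximate solution for $P$ by solving $k$ convex programs. Each has $O(\ell d+n)$ variables and $O(n(m+\ell))$ second-order cone constraints.
\end{proposition}

\begin{proof}
Assign each projected curve to its nearest center. Compute an optimal matching $R_i$ that is piecewise linear, with $O(m+\ell)$ pieces, each contained in a unit cell of the parameter grid \cite{AG95}. On each piece, the distance is a convex function. For every curve $\tau'$, the width $d_{R_i}(\sigma_i,\tau')$ is therefore the maximum of the distances at the breakpoints.

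For each cluster, minimizing $\sum_id_{R_i}(\sigma_i,\tau')^z$ over the vertices of $\tau'$ is thus a convex program of the stated size. Its optimum is no worse than the curve used in \eqref{eq:solution}. The optimal cost of $GP$ is at most $(1+2\eps)^z\OPT$, so the resulting solution costs at most $(1+O(\eps))\rho\,\OPT$. Rescale $\eps$.
\end{proof}

\paragraph{Application to Dynamic Time Warping and Other Distances.}
The additive error in Theorem~\ref{thm:transfer} can be made polynomially small at logarithmic cost. This lets us handle distances that aggregate many vertex distances.

Suppose $D(\sigma,\tau)=\Phi(F)$, where $F$ is the matrix with entries $F_{cj}=\|\sigma(c)-\tau(j)\|$. Call $D$ \emph{$L$-regular}, for $L\ge1$, if $\Phi$ is entrywise monotone and positively homogeneous, and if
\[
 \Phi(F+\gamma J)\le\Phi(F)+L\gamma\quad(\gamma\ge0),\qquad
 \max_c\min_jF_{cj}\le L\,\Phi(F),
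\]
where $J$ is the all-ones matrix. The discrete \frechet{} and discrete Hausdorff distances are $1$-regular. Dynamic time warping is $(m+\ell)$-regular. The $p$-Wasserstein distance between the uniform measures on the vertices is $m$-regular for every $p\ge1$.

\begin{corollary}\label{cor:dtw}
For every $L$-regular distance, the conclusion of Theorem~\ref{thm:main} holds with
\[
 t_0=O\Bigl(\eps^{-2}\log\frac{k\ell mL}{\eps\delta}\Bigr).
\]
\end{corollary}

\begin{proof}
Regard all input vertices as curves of complexity one. Let $Y_0$ be an optimal set of $k\ell$ point centers for them. The second condition on $\Phi$ gives $\Lambda\le mL^z\OPT$. Apply Theorem~\ref{thm:transfer} to these points with $\theta=\eps/(k\ell mL^2)$.

Given $k$ center curves in either space, transfer each of their at most $k\ell$ vertices separately. Let $\gamma_i$ be the largest additive error incurred by any vertex of $\sigma_i$ in these transfers. Then
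\[
 \|\gamma\|_z\le k\ell\theta\Lambda^{1/z}\le(\eps/L)\,\OPT^{1/z}.
\]
By monotonicity, homogeneity and the first condition on $\Phi$, every center $\tau$ and its image $\tau'$ satisfy
\[
 D(T'\sigma_i,\tau')\le(1+\eps)D(T\sigma_i,\tau)+L\gamma_i .
\]
This gives \eqref{eq:solution} with distances in place of widths. The proof concludes as before.
\end{proof}

\appendix

\section{Further Related Work}\label{app:related}

\paragraph{Oblivious Dimension Reduction for Clustering.}
The closest result for points is \cite{MMR19}. We take from it the strategy of making Kirszbraun's theorem robust to a few distorted pairs, and of charging those pairs to a fixed optimal solution. Related theorems exist for Wasserstein barycenters \cite{ISZ21}, subspace approximation \cite{CW25}, and min-sum clustering \cite{DK26}. In particular, the Wasserstein case of Corollary~\ref{cor:dtw} is close to \cite{ISZ21}.

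\paragraph{Dimension Reduction and Coresets for Curves.}
Random projections for the \frechet{} distance were first studied in \cite{DK18}. We control long segments by preserving the low-dimensional subspaces that contain them, as in \cite{ELM26,MRSS26}. Terminal embeddings for points \cite{MMMR18,NN19} express a query relative to a nearby terminal and then use convex duality. Our reference curve $\bar\tau$ plays the role of that terminal. Coresets for curves \cite{CDRSS25,MRSS26} reduce the number of curves, whereas our theorem reduces the size of each curve.

\paragraph{Absolute Values of Projection Matrices.}
The summation in Lemma~\ref{lem:proj} is a form of the weighted Hardy inequality \cite{Muc72}. The norm of the entrywise absolute value of a projection was also studied for electrical flows in \cite{SRS18}, which proves a polylogarithmic bound for general graphs.

\paragraph{Lower Bounds.}
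Optimal lower bounds for oblivious JL maps appear in \cite{JW13,KMN11}. The dependence on $k$ in Theorem~\ref{thm:lower}(a) is a familiar consequence of this phenomenon; compare \cite{MMR19}. We include a direct proof that treats $k$ and $m$ together.

\section{Omitted Proofs of the Main Part}\label{app:omitted}

\lemevent*

\begin{proof}
Consider a subspace with an orthonormal basis $f_1,\dots,f_q$, where $q\le12$. The spectral norm of the matrix $(\Delta(f_c,f_{c'}))_{c,c'}$ is at most twelve times its largest absolute entry. By polarization, each entry is bounded by the maximum of $|\|Gx\|^2-1|$ over the at most $144$ unit vectors $f_c$ and $(f_c\pm f_{c'})/\sqrt2$, where $c<c'$.

Each set used to define $\xi_0$, $\xi_i$ or $\xi_{ii'}$ has at most $N=2K'+2m$ points. There are thus at most $N^{12}$ subspaces to consider. If $\xi$ is any of these random variables, \eqref{eq:moment} gives
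\[
 \E(\xi/\eps)^\nu\le144N^{12}e^{-\nu}=:\kappa .
\]
Choose $\nu=O(\log\frac{K'\ell m}{\vartheta\delta})$ so that $\nu\ge2z$ and $\kappa\le\frac\delta3(\vartheta^2/\ell)^z$. The assumed dimension permits this choice.

First, $\Pr[\xi_0>\eps]\le\kappa\le\delta/3$. Second, if $\xi_i>\eps$, then $b_i^z\le2^z(\xi_i/\eps)^\nu a_i^z$. Hence
\[
 \E\sum_{i:\,\xi_i>\eps}b_i^z\le2^z\kappa\Lambda .
\]
Third, $\zeta_{ii'}^{2z}\le\eps^{2z}(\xi_{ii'}/\eps)^\nu$, so
\[
 \E\,\beta^{2z}\le\ell^z\eps^{2z}\kappa\Lambda^2 .
\]
If $\Lambda=0$, the last two assertions of the lemma are immediate. Otherwise, Markov's inequality shows that each fails with probability at most $\delta/3$. A union bound finishes the proof.
\end{proof}

\section{Lower Bounds on the Target Dimension}\label{app:lower}

\thmlower*

Here $c$, $c'$ and $C$ denote positive absolute constants.

\subsection{The Dependence on $k$ and $m$}

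\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $x_1,\dots,x_N$ be independent $N(0,I_d/d)$ vectors, independent of $G$. For large $d$, all their norms lie in $[1-\eps,1+\eps]$ with probability at least $0.99$. We compare this \emph{null} distribution with a \emph{planted} distribution, in which one uniformly chosen vector is multiplied by $\lambda$. We use two instances.

\begin{itemize}
\item For the dependence on $m$, take $N=\lfloor m/2\rfloor$ and $\lambda=1+8\eps$. The input is the single curve with vertices $x_1,-x_1,\dots,x_N,-x_N$, and $k'=\ell'=1$. The optimal cost is $\max_i\|x_i\|^z$.

\item For the dependence on $k$, take $N=\lfloor(k+1)/2\rfloor$ and $\lambda=1-8\eps$. Fix points $o_1,\dots,o_N$ at mutual distance at least $10$. The input consists of the points $o_i$ and $o_i+x_i$, with $k'=2N-1$ and $\ell'=1$. On the event above, the optimal cost is $2^{1-z}\min_i\|x_i\|^z$, because some center must serve two points.
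\end{itemize}

In both instances, for small $\eps$, a $(1\pm\eps)$ estimate of the optimum distinguishes the two distributions. The projected optimum is determined by $G$ and $Gx_1,\dots,Gx_N$. It therefore gives a test that succeeds with probability at least $0.89$ under each distribution. The two laws of $(G,Gx_1,\dots,Gx_N)$ must have total variation distance at least $0.78$.

Fix $G$, and let $q\le t$ be its rank. The likelihood ratio $Z$ of $\lambda Gx_1$ with respect to $Gx_1$ satisfies
\[
 \E Z^2=\bigl(1-(\lambda^2-1)^2\bigr)^{-q/2}\le e^{C\eps^2t}.
\]
The likelihood ratio of the planted distribution is the average of $N$ independent copies of $Z$. By Cauchy--Schwarz, the total variation distance is at most
\[
 \frac12\sqrt{\frac{e^{C\eps^2t}-1}{N}} .
\]
This bound also holds after averaging over $G$. It follows that $e^{C\eps^2t}\ge1+2N$. Combining the two instances gives $t=\Omega(\eps^{-2}\log(km))$.
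\end{proof}

\subsection{The Dependence on $\ell$}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
By part~(a), $t=\Omega(\eps^{-2})$. We may therefore assume that $t$ and $\ell$ both exceed a large absolute constant. Put $N=\min(\ell,\lfloor e^{ct}\rfloor)$ for a sufficiently small $c$. Take $k'=1$ and $\ell'=N$, and use the $3N$ curves with vertices $(0,e_i,0)$, where $e_1,\dots,e_{3N}$ are orthonormal.

\paragraph{Cost in the Original Space.}
Every center $\tau$ contains, for each $i$, a point whose distance from $e_i$ is at most the \frechet{} distance to the $i$th curve. These points lie in the span of the $N$ vertices of $\tau$. If $Q$ is the orthogonal projection onto that span, then the cost of $\tau$ is at least
\[
 \sum_i\bigl(1-\|Qe_i\|^2\bigr)\ge3N-N=2N .
\]

\paragraph{Cost After Projection.}
The vectors $Ge_i$ are independent $N(0,I_t/t)$ vectors. Name them $f_j,g_j,h_j$ for $1\le j\le N$. By the choice of $N$, with probability at least $0.99$ their Gram matrix differs from the identity by at most $0.01$ in every entry.

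For $j=1,\dots,N$, choose an unused index $\pi(j)$ maximizing
\[
 Z_j=\langle f_j,\ g_{\pi(j)}+h_{\pi(j)}\rangle .
\]
Let $q_j$ be the centroid of $f_j,g_{\pi(j)},h_{\pi(j)}$, and take the center with vertices $q_1,\dots,q_N$.

On the event above, every point of this center has squared norm below $0.35$. Every vector has squared distance above $0.6$ from its own centroid. An input curve can wait at the origin until the center reaches its centroid, make its excursion while the center waits, and then wait at the origin again. Its \frechet{} distance is thus at most the distance from its middle vertex to its centroid. The cost of the center is at most
\begin{equation}\label{eq:triples}
 \frac23\Bigl(\sum_{i=1}^{3N}\|Ge_i\|^2-\sum_{j=1}^N\langle g_j,h_j\rangle-\sum_{j=1}^NZ_j\Bigr).
\end{equation}
The first two sums have means $3N$ and $0$, and variances $O(N/t)$.

For the third sum, condition on any vectors $g_j,h_j$ that satisfy the entrywise Gram bound among themselves. The vectors $g_j+h_j$ then have squared norms at most $3$ and mutual distances at least $1$. Given $f_1,\dots,f_{j-1}$, the variable $Z_j$ is a maximum of $N-j+1$ Gaussian linear forms in $f_j$.

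Sudakov's minoration \cite{Ver18} states that the maximum of $M$ jointly Gaussian centered variables at mutual $L_2$ distance at least $\alpha$ has mean $\Omega(\alpha\sqrt{\log M})$. Hence the conditional mean of $Z_j$ is $\Omega(\sqrt{\log(N-j+1)/t})$. The variance of such a maximum is at most the largest individual variance, by the Gaussian Poincar\'e inequality. Here this is at most $3/t$. The deviations from the conditional means are martingale differences, so their sum has variance at most $3N/t$.

Apply Chebyshev's inequality to the three sums in \eqref{eq:triples}. For large $N$, with probability at least $1/2$ the projected optimum is at most
\[
 2N-\Omega\Bigl(N\sqrt{\tfrac{\log N}{t}}\Bigr)+O\Bigl(\sqrt{\tfrac Nt}\Bigr)
 \le2N\Bigl(1-c'\sqrt{\tfrac{\log N}{t}}\Bigr).
\]
The assumed guarantee therefore forces $\eps\ge c'\sqrt{\log N/t}$. If $N<\ell$, the right-hand side is bounded below by a positive absolute constant, which is impossible for small $\eps$. Thus $N=\ell$ and $t=\Omega(\eps^{-2}\log\ell)$. Together with part~(a), this proves the theorem.
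\end{proof}

\end{document}
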